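\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{enumitem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\SU{\mathrm{SU}}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{thm}
\setenumerate[1]{label={\alph*)}}

\begin{document}
\title{On large deformations of compact quotients of $\SL_2(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
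\maketitle

\begin{abstract}
We study deformations in the large of a compact quotient $\Gamma\backslash\SL_2(\C)$ by working in the double $\SL_2(\C)\times\SL_2(\C)$. We prove that the family of complex structures discovered by Ghys is closed under limits. It follows that $\Gamma\backslash\SL_2(\C)$ is globally rigid when $b_1(\Gamma)=0$. We then prove that the family is not open: for suitable $\Gamma$, the quotient deforms in the large to a threefold which has no holomorphic Riemannian metric.
\end{abstract}

\section{Introduction}

\begin{nolabel}\label{no:intro}
Two compact complex manifolds are \emph{deformations in the large} of one another if a finite chain of smooth proper holomorphic families over connected bases joins them. Catanese \cite{catanese} proved that a complex torus deforms in the large only to complex tori, and Rollenske \cite{rollenske} obtained similar results for several classes of nilmanifolds. Small deformations of complex nilmanifolds are now known to be invariant in general, by \cite{hst} together with the criterion recalled in \cite{rollenske}. Here we consider the parallelizable threefolds at the other extreme: the quotients $\Gamma\backslash G$, where $G=\SL_2(\C)$ and $\Gamma$ is a torsion-free cocompact lattice.

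A homomorphism $\rho:\Gamma\to G$ is \emph{admissible} if the action
\[
\gamma\cdot g=\gamma\, g\,\rho(\gamma)^{-1}
\]
of $\Gamma$ on $G$ is properly discontinuous and cocompact. We call the quotient $X_\rho$ a \emph{Ghys manifold}. It inherits the holomorphic Riemannian metric $\det(dg)$ from $G$. Ghys \cite{ghys} showed that the Kuranishi space of $\Gamma\backslash G$ is the germ of $\Hom(\Gamma,G)$ at the trivial representation, so that every small deformation is some $X_\rho$. Admissible representations were characterized in \cite{kassel,gk}. Tholozan \cite{tholozan} proved that completeness is a closed condition on $(G\times G,G)$-structures, and Jamin \cite{jamin} studied the family $X_\rho$ as a substack of the Teichm\"uller stack.

These works lead to the following question: \emph{is every deformation in the large of $\Gamma\backslash G$ a Ghys manifold?} A positive answer needs the family to be both closed and open. Tholozan's theorem does not give closedness, since it assumes that the geometric structures converge, whereas here only the complex structures do. We answer the question as follows.
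\begin{enumerate}
\item Every limit of Ghys manifolds is a Ghys manifold (\ref{no:closed}).
\item If $b_1(\Gamma)=0$, every deformation in the large of $\Gamma\backslash G$ is biholomorphic to $\Gamma\backslash G$ (\ref{no:rigid}).
\item In general the answer is no. For infinitely many $\Gamma$, some deformation in the large of $\Gamma\backslash G$ has no nonzero holomorphic symmetric $2$-tensor (\ref{no:main}).
\end{enumerate}
The threefolds in c) are small deformations of an $X_\rho$ with $\rho$ diagonal, and are quotients of $G$ by polynomial automorphisms. As we understand it, the preprint version of \cite{jamin} announces that the family $X_\rho$ is complete at every admissible $\rho$. By c), such a statement needs a restriction on $\rho$. We do not use it.

Our setting resembles that of Aldi and Heluani \cite{aldi-heluani}. They compare different geometries by viewing them as Lagrangian subalgebras of a single double, whose Cartan $3$-form records the flux. Here the double is $G\times G$. When Ghys manifolds degenerate, the flat bundle for the double and its flux class converge, and only the Lagrangian subalgebra can escape to infinity. If it does, we find on a Zariski open set another polarization with zero flux, which the holomorphic volume form forbids. The counterexample is obtained by shearing along a unipotent direction of the polarization at infinity. It resembles the resonant deformations of Hopf surfaces.
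\end{nolabel}

\begin{nolabel}
Section \ref{sec:double} introduces the flux class and computes it for degenerate polarizations. Section \ref{sec:limits} proves a) and b). In Section \ref{sec:resonance} we construct hyperbolic $3$-manifolds with a resonant character, and in Section \ref{sec:shear} we use the resonance to prove c). The last two sections do not depend on Sections \ref{sec:double} and \ref{sec:limits}, apart from notation.
\end{nolabel}

\section{The double and its flux}\label{sec:double}

\begin{nolabel}
The group $G\times G$ acts on $2\times2$ matrices by $(a,b)\cdot s=asb^{-1}$. Its Lie algebra carries the invariant pairing $\tr(x_1y_1)-\tr(x_2y_2)$, and the stabilizer of every nonzero matrix is a Lagrangian subalgebra. Invertible matrices give conjugates of the diagonal. Matrices of rank one give the limits of these at infinity (compare \cite{evens-lu}).

Let $X$ be a connected manifold with universal cover $\tilde X$, and let $\rho_1,\rho_2:\pi_1(X)\to G$. For $U\subset X$ open, let $\tilde U$ be its preimage in $\tilde X$. A map $s$ from $\tilde U$ to matrices, or to $\PSL_2(\C)$, is \emph{$(\rho_1,\rho_2)$-equivariant} if
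\[
s(\gamma x)=\rho_1(\gamma)\,s(x)\,\rho_2(\gamma)^{-1}.
\]
Where it does not vanish, such a map selects a Lagrangian subalgebra in each fibre of the flat bundle defined by $(\rho_1,\rho_2)$. We think of it as a polarization.
\end{nolabel}

\begin{nolabel}\label{no:flux}
Write $\HH^3=G/\SU(2)$, with base point $o$ and curvature $-1$. Let $H=\tr(g^{-1}dg)^3$. This is a nowhere vanishing bi-invariant holomorphic $3$-form on $G$, and it descends to $\PSL_2(\C)$. Split $g^{-1}dg=\kappa+\varpi$ into its anti-Hermitian and Hermitian parts. The real form $-4\sqrt{-1}\tr\varpi^3$ descends to a multiple of the volume form of $\HH^3$. Pulling it back by a smooth $\rho$-equivariant map $p:\tilde X\to\HH^3$ gives a class
\[
\nu(\rho)\in H^3(X,\R)
\]
which does not depend on $p$. For $X$ compact it is continuous in $\rho$, because $p$ can be built from $\rho$ by averaging Hermitian forms with a fixed partition of unity. We call $\nu(\rho_1)-\nu(\rho_2)$ the \emph{flux class}. The next lemma is a form of the Polyakov--Wiegmann identity; see \cite{tholozan-volume} for the related volume formula.

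\begin{lem*}
If $A:\tilde U\to\PSL_2(\C)$ is smooth and $(\rho_1,\rho_2)$-equivariant, then $\im A^*H$ represents the restriction of $\nu(\rho_1)-\nu(\rho_2)$ to $U$.
\end{lem*}

\begin{proof}
Choose a $\rho_2$-equivariant $p_2$. Then $p_1=Ap_2$ is $\rho_1$-equivariant on $\tilde U$. Locally write $p_2=g_2o$, and put $g_1=Ag_2$ and $\omega_i=g_i^{-1}dg_i=\kappa_i+\varpi_i$. We have $A^*H=\tr(\omega_1-\omega_2)^3$. The equations $d\omega_i=-\omega_i^2$ give
\begin{align*}
\tr(\omega_1-\omega_2)^3&=\tr\omega_1^3-\tr\omega_2^3+3\,d\tr(\omega_1\omega_2),\\
\sqrt{-1}\,\im\tr\omega_i^3&=4\tr\varpi_i^3+3\,d\tr(\kappa_i\varpi_i).
\end{align*}
Therefore
\[
\sqrt{-1}\,\im A^*H=4\tr\varpi_1^3-4\tr\varpi_2^3+3\,d\tr\bigl((\kappa_1-\kappa_2)(\varpi_1+\varpi_2)\bigr).
\]
The $2$-form in the last term does not change when $g_1$ and $g_2$ are multiplied on the right by the same $\SU(2)$-valued function, or on the left by constants. So it is globally defined on $U$.
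\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:coniveau}
From now on in this section $X$ is a compact connected complex threefold. We need a standard fact about classes supported on subvarieties.

\begin{lem*}
Let $Z\subsetneq X$ be a closed analytic subset, and suppose that $c\in H^3(X,\R)$ vanishes on $X\setminus Z$. Then $\int_Xc\wedge\Omega=0$ for every holomorphic $3$-form $\Omega$.
\end{lem*}

\begin{proof}
The class $c$ comes from $H^3(X,X\setminus Z)\simeq H_3(Z)$. Its Poincar\'e dual is therefore a $3$-cycle in a semianalytic triangulation of $Z$, and the pairing is the integral of $\Omega$ over this cycle \cite{bloom-herrera}. The set $Z$ is stratified by complex manifolds of dimension at most $2$, and $\Omega$ restricts to zero on each of them.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:repolarize}
Let $s\not\equiv0$ be a holomorphic $(\rho_1,\rho_2)$-equivariant matrix-valued function on $\tilde X$ with $\det s=0$. Away from the zeros of $s$, its image and its kernel are holomorphic maps to $\mathbb P^1$.

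\begin{prop*}
If neither of these two maps is constant, then
\[
\int_X\bigl(\nu(\rho_1)-\nu(\rho_2)\bigr)\wedge\Omega=0
\]
for every holomorphic $3$-form $\Omega$ on $X$.
\end{prop*}

\begin{proof}
By \ref{no:flux} and \ref{no:coniveau}, it suffices to find a nonempty Zariski open set $U$ and an equivariant $A:\tilde U\to\PSL_2(\C)$ with $A^*H=0$.

The local rings of $X$ are factorial. So near every point $s=u\det(w,\cdot)$, with $u,w$ holomorphic and $\C^2$-valued. Where $s\ne0$, the pair $(u,w)$ is unique up to $(tu,t^{-1}w)$ with $t$ an invertible function. Put
\[
\theta_1=\det(u,du),\qquad\theta_2=\det(w,dw).
\]
These forms are rescaled by $t^2$ and $t^{-2}$, so $\theta_1\otimes\theta_2$ is a global holomorphic tensor on $X$. By hypothesis it is not identically zero. The holomorphic $2$-form $\eta=\theta_1\wedge\theta_2$ is closed, since $\int_Xd\eta\wedge d\bar\eta=0$ by Stokes' theorem.

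Suppose first that $\eta\not\equiv0$, and let $U=\{\eta\neq0\}$. Choose locally holomorphic $u',w'$ with $\det(u,u')=\det(w,w')=1$, and write
\[
du=h_1u+\theta_1u',\qquad dw=h_2w+\theta_2w'.
\]
Then $d\theta_i=2h_i\wedge\theta_i$, and hence $0=d\eta=2(h_1+h_2)\wedge\eta$. So $h_1+h_2$ is a combination of $\theta_1$ and $\theta_2$. Replacing $u'$ by $u'+fu$ replaces $h_1$ by $h_1-f\theta_1$, and likewise for $w'$. There is therefore a unique choice of $u',w'$ for which $h_1+h_2=0$. With this choice, let $g_1$ and $g_2$ be the matrices with columns $(u,u')$ and $(-w',w)$. Rescaling $(u,w)$ by $t$ multiplies both on the right by $\diag(t,t^{-1})$. Hence $A=g_1g_2^{-1}$ is well defined on $\tilde U$, and it is equivariant by uniqueness. The matrices $g_1^{-1}dg_1$ and $g_2^{-1}dg_2$ have the same diagonal $(h_1,-h_1)$. Their difference is off-diagonal, so its cube has trace zero. Thus $A^*H=0$.

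Suppose now that $\eta\equiv0$, and let $U=\{\theta_1\otimes\theta_2\ne0\}$. On $\tilde U$ the maps $[u]$ and $[w]$ to $\mathbb P^1$ are submersions with the same local fibres. Near each $x$ we have $[u]=F\circ[w]$ for a unique germ of biholomorphism $F$. Let $A(x)$ be the M\"obius transformation with the same $2$-jet as $F$ at $[w(x)]$. The map $A$ is holomorphic and equivariant. It factors locally through $[w]$, so again $A^*H=0$.
\end{proof}
\end{nolabel}

\section{Limits of Ghys manifolds}\label{sec:limits}

\begin{nolabel}\label{no:quoted}
Let $|\cdot|$ be the Hilbert--Schmidt norm on matrices, so that $|g|^2=2\cosh d(o,go)$ for $g\in G$. We quote two results.
\begin{enumerate}
\item (Kassel \cite{kassel}, Gu\'eritaud--Kassel \cite{gk}.) If $\rho:\Gamma\to G$ is admissible, there is a $1$-Lipschitz map $F:\HH^3\to\HH^3$ with $F(\gamma p)=\rho(\gamma)F(p)$. Conjugating $\rho$ so that $F(o)=o$, we get $|\rho(\gamma)|\le|\gamma|$ for all $\gamma$.
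\item (Tholozan \cite{tholozan}.) If a discrete subgroup of $G\times G$ acts properly discontinuously and cocompactly on a nonempty connected open subset of $G$, then this subset is $G$.
\end{enumerate}
The general form of a) has a second alternative, in which $\rho$ is discrete and faithful and strictly dominates the inclusion of $\Gamma$. Mostow rigidity excludes it here.

We also use the following consequence of interior elliptic estimates. If complex structures $J_k$ converge to $J$ in $C^\infty$, a locally bounded sequence of $J_k$-holomorphic functions or tensors has a subsequence converging in $C^\infty_{\rm loc}$ to a $J$-holomorphic one. We pass to subsequences without further comment.
\end{nolabel}

\begin{nolabel}\label{no:normalize}
Let $J_k\to J$ in $C^\infty$ be complex structures on a closed connected manifold $M$, and assume that each $(M,J_k)$ is a Ghys manifold. Put $X=(M,J)$ and $\pi=\pi_1(M)$. There are biholomorphisms $D_k:(\tilde M,J_k)\to G$ which are $(j_k,\rho_k)$-equivariant, where $j_k$ is an isomorphism from $\pi$ onto a cocompact lattice. By Mostow rigidity the $j_k$ fall into finitely many conjugacy classes. After translating $D_k$ on the left we may assume that $j_k=j$ for all $k$.

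We can still replace $(D_k,\rho_k)$ by $(D_ka,a^{-1}\rho_ka)$ with $a\in G$. Fix a finite generating set $\Sigma$ of $\pi$, a number $b>\max_{\gamma\in\Sigma}|j(\gamma)|$, and a compact set $K\subset\tilde M$ with $\pi K=\tilde M$. By \ref{no:quoted} a), the closed set of those $a$ for which
\begin{equation}\label{eq:bound}
|a^{-1}\rho_k(\gamma)a|\le b\qquad\text{for all }\gamma\in\Sigma
\end{equation}
is not empty. The function $a\mapsto\sup_K|D_ka|$ is proper, so it has a minimum $m_k$ on this set. We normalize so that the minimum is attained at $a=1$.

We may now assume that $\rho_k\to\rho$. Eigenvalues are conjugation invariant, so \ref{no:quoted} a) also shows that the eigenvalues $\lambda^{\pm1}$ of $\rho(\gamma)$ satisfy
\begin{equation}\label{eq:eigen}
|\lambda|^2+|\lambda|^{-2}\le|j(\gamma)|^2<b^2\qquad(\gamma\in\Sigma).
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:volume}
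Let $\Omega_k=D_k^*H$, a holomorphic volume form on $(M,J_k)$.

\begin{lem*}
A subsequence of $\Omega_k$ converges to a nowhere vanishing holomorphic $3$-form $\Omega$ on $X$, and $[\im\Omega]=\nu(j)-\nu(\rho)$.
\end{lem*}

\begin{proof}
Write $\Omega_k=r_k\Omega_k'$, where $r_k>0$ and $\Omega_k'$ has sup norm $1$. We may assume that $\Omega'_k\to\Omega'\not\equiv0$. The period of $\Omega_k$ on a generator of $\pi_3(M)=\pi_3(G)$ is $\pm\int_{\SU(2)}H\neq0$. So $r_k$ is bounded away from $0$.

By \ref{no:flux}, $[\im\Omega_k]=\nu(j)-\nu(\rho_k)$, and these classes converge to $\nu(j)-\nu(\rho)$. On the other hand $[\im\Omega']\ne0$, because $\int_X\Omega'\wedge\overline{\Omega'}\ne0$. So $r_k$ is also bounded above, and we obtain a limit $\Omega\not\equiv0$ with the stated class.

The normalized inverses of the $\Omega_k$ converge to a nonzero holomorphic section of $K_X^{-1}$. Its product with $\Omega$ is a holomorphic function which is not identically zero, hence a nonzero constant. So $\Omega$ has no zeros.
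\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:bounded}
The main point is that the polarization does not escape to infinity.

\begin{lem*}
The sequence $m_k$ is bounded.
\end{lem*}

\begin{proof}
Suppose that $m_k\to\infty$. The maps $D_k/m_k$ are locally bounded, since the $\rho_k$ converge. We may assume that they converge to a holomorphic $(j,\rho)$-equivariant $s$ with $\sup_K|s|=1$ and $\det s=0$. The image of $s$ is not a constant line, because $j(\pi)$ fixes no line.

Suppose that the kernel of $s$ is constant. After a fixed unitary conjugation it is $\C e_1$. Then the first column of $s$ vanishes and $\rho$ is upper triangular. Take $a=\diag(2,1/2)$. We have $sa=s/2$. Conjugation by $a$ divides the off-diagonal entry of $\rho(\gamma)$ by $4$ and fixes the diagonal. Together with $|\rho(\gamma)|\le b$ and \eqref{eq:eigen}, this gives $|a^{-1}\rho(\gamma)a|<b$ for $\gamma\in\Sigma$. For large $k$ the element $a$ thus satisfies \eqref{eq:bound} and $\sup_K|D_ka|<m_k$. This contradicts the definition of $m_k$.

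So \ref{no:repolarize} applies. With \ref{no:volume} it gives $\int_X\im\Omega\wedge\Omega=0$, that is $\int_X\overline\Omega\wedge\Omega=0$. This is impossible.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:closed}
By \ref{no:bounded} we may assume that $D_k$ converges to a holomorphic $(j,\rho)$-equivariant map $D:\tilde X\to G$. Since $D^*H=\Omega$ has no zeros, $D$ is a local biholomorphism.

It is also injective. If $D(x)=D(y)$ with $x\ne y$, then for large $k$ the map $D_k$ would take this value in each of two disjoint neighbourhoods of $x$ and $y$. So $\pi$ acts properly discontinuously and cocompactly on the open set $D(\tilde X)$, which equals $G$ by \ref{no:quoted} b). Hence $\rho$ is admissible and $X\simeq X_\rho$. If all the $\rho_k$ are trivial, so is $\rho$. This proves the following.

\begin{thm*}
Let $J_k$ be complex structures on a closed connected manifold $M$, converging in $C^\infty$ to a complex structure $J$.
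\begin{enumerate}
\item If every $(M,J_k)$ is a Ghys manifold, then so is $(M,J)$.
\item If every $(M,J_k)$ is biholomorphic to $\Gamma\backslash G$, then so is $(M,J)$.
\end{enumerate}
\end{thm*}
\end{nolabel}

\begin{nolabel}\label{no:rigid}
When $b_1(\Gamma)=0$, the Kuranishi space of $\Gamma\backslash G$ is a point \cite{raghunathan,ghys}. In any smooth proper family, the set of fibres biholomorphic to $\Gamma\backslash G$ is then open. It is closed by \ref{no:closed} b).

\begin{cor*}
If $b_1(\Gamma)=0$, every deformation in the large of $\Gamma\backslash G$ is biholomorphic to $\Gamma\backslash G$.
\end{cor*}
\end{nolabel}

\section{A resonant character}\label{sec:resonance}

In this section we find a lattice $\Gamma$ and a character $\psi$ for which $H^1(\Gamma,\Sym^2\C^2\otimes\psi)\ne0$, while $\psi$ is small enough for $\diag(\psi^{1/4},\psi^{-1/4})$ to be admissible. We first construct the class on a manifold of infinite volume, where positivity is available. We then transfer it to closed manifolds.

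\begin{nolabel}\label{no:estimates}
A point $p=go$ of $\HH^3$ defines the Hermitian norm $\|\xi\|_p=|g^{-1}\xi|$ on $\C^2$. On a complete oriented hyperbolic $3$-manifold, let $E$ be the flat bundle with fibre $\Sym^2\C^2\simeq\mathfrak{sl}_2(\C)$ and the metric induced by these norms. Let $d$ be the differential on $E$-valued forms and $d^*$ its adjoint. Norms of forms are $L^2$ norms unless written $|\cdot|$.

By the Weitzenb\"ock formula of Weil and Matsushima--Murakami \cite{mm,hk}, there is a universal $c_0>0$ such that
\begin{equation}\label{eq:gap}
\|(d+d^*)\zeta\|\ge c_0\|\zeta\|
\end{equation}
for all compactly supported $E$-valued forms $\zeta$. For sections $f$ and $3$-forms $\zeta_3$ we need the precise constant:
\begin{equation}\label{eq:gap0}
\|df\|\ge2\|f\|,\qquad\|d^*\zeta_3\|\ge2\|\zeta_3\|.
\end{equation}
To see this, identify $E$ with the complexified tangent bundle. The flat connection becomes $\nabla_Vf\pm\sqrt{-1}\,V\times f$, and its dual has the opposite sign. The cross term in $\|df\|^2$ integrates to zero because the curl is symmetric. So $\|df\|^2=\|\nabla f\|^2+2\|f\|^2$. Bochner's formula with Ricci curvature $-2$ gives $\|\nabla f\|^2\ge2\|f\|^2$. The second inequality is the first one for the dual connection.
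\end{nolabel}

\begin{nolabel}\label{no:positive}
Let $W$ be the reflection group of the right-angled dodecahedron in $\HH^3$. Let $W'$ be the kernel of its abelianization $W\to(\mathbb Z/2)^{12}$. This subgroup is torsion-free and preserves orientation. Let $\HH^2$ be the plane of one face, and let $\Pi$ be the intersection of $W'$ with the group generated by the reflections in the five adjacent faces. We may assume that $\HH^2=\SL_2(\R)\,o$. Then $\Pi\subset\PSL_2(\R)$, and $S=\Pi\backslash\HH^2$ is a closed surface.

\begin{lem*}
There are a positive function $\phi$ on $\HH^2$ and a nontrivial character $\psi_0:\Pi\to\R_{>0}$ such that
\[
\Delta\phi=2\phi,\qquad\phi(\gamma x)=\psi_0(\gamma)\phi(x),\qquad\ell:=\sup|d\log\phi|<2.
\]
Here $\Delta=\operatorname{div}\operatorname{grad}$.
\end{lem*}

\begin{proof}
Let $h$ be a primitive on $\HH^2$ of a nonzero harmonic $1$-form on $S$. For $\tau\in\R$ the operator $e^{-\tau h}\Delta e^{\tau h}$ descends to $S$. Its principal eigenvalue $\lambda(\tau)$ is continuous in $\tau$, vanishes at $0$, and has a positive eigenfunction \cite{lin-pinchover}. Multiplying this eigenfunction by $e^{\tau h}$ gives $\phi$ with $\Delta\log\phi+|d\log\phi|^2=\lambda(\tau)$. Integrating over $S$,
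\[
\lambda(\tau)\operatorname{area}(S)=\|d\log\phi\|^2\ge\tau^2\|dh\|^2 .
\]
So $\lambda(\tau)=2$ for some $\tau\neq0$. This gives $\phi$ and $\psi_0$.

A positive solution of $\Delta\phi=2\phi$ is the Poisson integral of a unique positive measure on the circle \cite{sullivan}. We write this as
\begin{equation}\label{eq:poisson}
\phi(x)=\mu\bigl(\xi\mapsto\|\xi\|_x^{-4}\bigr),
\end{equation}
where $\mu$ is a positive functional on the continuous functions $F$ on $\R^2\setminus0$ with $F(t\xi)=t^{-4}F(\xi)$ for $t\in\R^*$. Uniqueness gives
\begin{equation}\label{eq:mu}
\mu(F\circ\gamma^{-1})=\psi_0(\gamma)\mu(F)\qquad(\gamma\in\Pi).
\end{equation}
In particular the support of $\mu$ is $\Pi$-invariant, so it is not a single point. The gradient of $\log\|\xi\|_x^{-4}$ has length $2$ and points towards $[\xi]$. Hence $|d\log\phi|<2$ everywhere, and the supremum is attained because $S$ is compact.
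\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:form}
The manifold $Y=\Pi\backslash\HH^3$ is $S\times\R$ with metric $\cosh^2r\,g_S+dr^2$. Extend $\phi$ to $\HH^3$ so that it does not depend on $r$. Then $\alpha=d\log\phi$ is a closed form on $Y$ with
\begin{equation}\label{eq:decay}
|\alpha|\le\ell/\cosh r .
\end{equation}

For $\xi\in\C^2\setminus0$ and $p\in\HH^3$, let $\eta=\eta(p,\xi)$ be the vector which is orthogonal to $\xi$ for $\|\cdot\|_p$ and satisfies $\det(\xi,\eta)=1$. Define a $\Sym^2\C^2$-valued $1$-form on $\HH^3$ by
\[
\omega_\xi=\eta^2\det(\eta,d\eta).
\]
Then $g^*\omega_\xi=\omega_{g^{-1}\xi}$ for $g\in G$, and $\omega_{t\xi}=t^{-4}\omega_\xi$ for $t\in\C^*$. In upper half-space coordinates $(z,y)$ and for $\xi=e_1$ we have
\[
\|\xi\|_p^2=y^{-1},\qquad\eta=(z,1),\qquad\omega_\xi=-\eta^2\,dz.
\]
So $\omega_\xi$ is closed, and $|\omega_\xi|$ is a constant multiple of $\|\xi\|_p^{-4}$.

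The form $\omega_\xi$ is also coclosed. Indeed, the circle $\diag(t,t^{-1})$, $|t|=1$, fixes $p=(0,y)$ and acts on the vector $d^*\omega_{e_1}(p)$ with weight $\pm4$. The weights of $\Sym^2\C^2$ are $0$ and $\pm2$, so this vector vanishes. The general case follows because $G$ is transitive on pairs $(p,[\xi])$.

Now put $\omega=\mu(\xi\mapsto\omega_\xi)$. This form is closed and coclosed, and $\gamma^*\omega=\psi_0(\gamma)\omega$ by \eqref{eq:mu}. Hence $\omega'=\omega/\phi$ descends to $Y$, and
\[
(d+\alpha\wedge)\,\omega'=0.
\]
For real $\xi$ and $p=(x,r)$ we have $\|\xi\|_p^2=\cosh r\,\|\xi\|_x^2$. By \eqref{eq:poisson}, $|\omega'|$ is bounded by a multiple of $\cosh^{-2}r$. So $\omega'\in L^2(Y)$.

Finally, $\omega'\neq0$. Let $n$ be the unit normal to $\HH^2$ at $x$, on the side $\im z>0$. The formula for $\omega_{e_1}$ and $\SL_2(\R)$-equivariance give $\omega_\xi(n)=-\sqrt{-1}\,\|\xi\|_x^{-2}\eta^2$ for all real $\xi$, with $\eta$ real. The tensors $\eta^2$ are nonzero and positive semidefinite, so $\omega(n)\ne0$.
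\end{nolabel}

\begin{nolabel}\label{no:kernel}
For $z\in\C$, consider on $Y$ the operator
\[
T(z)=d+d^*+z\,\alpha\wedge
\]
from $E$-valued forms of odd degree to those of even degree.

\begin{lem*}
The set of $z$ for which $T(z)$ has a nonzero $L^2$ kernel is discrete and contains $1$.
\end{lem*}

\begin{proof}
Since $Y$ is complete, $d+d^*$ is essentially self-adjoint, and it is invertible by \eqref{eq:gap}. By \eqref{eq:decay} and Rellich's lemma, the operator $\alpha\wedge(d+d^*)^{-1}$ is compact. This proves discreteness.

Complete the compactly supported sections of $E$ in the norm $\|df\|$. By \eqref{eq:gap0},
\[
\re\langle df+\alpha f,df\rangle\ge(1-\ell/2)\|df\|^2.
\]
The Lax--Milgram theorem gives an $f$ in this completion such that $\beta=\omega'-df-\alpha f$ is coclosed. Also $(d+\alpha\wedge)\beta=0$. So $\beta\in L^2$ and $T(1)\beta=0$.

It remains to check that $\beta\ne0$. Because $\phi\,\omega'$ is coclosed, $\langle\omega',df'-\alpha f'\rangle=0$ for every compactly supported $f'$, and hence for $f'=f$. If $\beta=0$, the real part of this identity reads $\|df\|^2=\|\alpha f\|^2$. By \eqref{eq:gap0} and $\ell<2$ we get $f=0$. Then $\omega'=0$, a contradiction.
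\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:closing}
We close up $Y$ by Scott's reflection trick \cite{scott}; see also \cite[Section 3]{alr}. For $R>0$, intersect all the half-spaces which are bounded by walls of the dodecahedral tiling and contain $\{|r|\le R\}$. The result is a $\Pi$-invariant convex union of tiles $C_R$, and $\Pi\backslash C_R$ is compact.

The polyhedron $C_R$ is right-angled. It is therefore a fundamental domain for the group $W_R$ generated by the reflections in its faces, and $\Pi$ normalizes $W_R$. Put
\[
\Gamma_R=W_R\Pi\cap W',\qquad N_R=\Gamma_R\backslash\HH^3 .
\]
Then $N_R$ is a closed oriented hyperbolic manifold, made of at most $2^{12}$ copies of $\Pi\backslash C_R$. Each copy contains a collar $\{|r|\le R\}$.

Extend $\log\phi$ from $C_R$ to a $W_R$-invariant Lipschitz function on $\HH^3$. Under $\Pi$ it changes by constants, so its differential descends to $N_R$. Smoothing it near the walls gives a closed real $1$-form $\alpha_R$ on $N_R$ with the following properties:
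\begin{enumerate}
\item $\alpha_R=\alpha$ on each collar $\{|r|\le R-1\}$;
\item $|\alpha_R|\le3/\cosh(R-1)$ outside these collars.
\end{enumerate}
For large $R$ we thus have $|\alpha_R|\le\ell$ everywhere. The reflection $r\mapsto-r$ of $Y$ preserves $\alpha$. So each collar can be identified with the one in $Y$ by an orientation-preserving isometry, and this identifies the bundles $E$. Let $T_R(z)=d+d^*+z\,\alpha_R\wedge$ on $N_R$, again from odd to even forms. It is elliptic, and its index is zero by \eqref{eq:gap}.
\end{nolabel}

\begin{nolabel}\label{no:hurwitz}
By \ref{no:kernel} we can fix $0<\epsilon<1/2$ such that $(1+\epsilon)\ell<2$ and $T(z)$ has no $L^2$ kernel on the circle $|z-1|=\epsilon$.

\begin{lem*}
For every sufficiently large $R$ there is a $z$ with $|z-1|\le\epsilon$ and $\ker T_R(z)\ne0$.
\end{lem*}

\begin{proof}
We claim that there is a $c>0$ such that $\|T_R(z)\zeta\|\ge c\|\zeta\|$ for all large $R$ and all $z$ on the circle. Otherwise there are $R_n\to\infty$, points $z_n\to z$ on the circle, and forms with $\|\zeta_n\|=1$ and $\|T_{R_n}(z_n)\zeta_n\|\to0$. By \eqref{eq:gap},
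\[
c_0\le o(1)+2\|\alpha_{R_n}\wedge\zeta_n\|.
\]
Choose $r_0$ so that $|\alpha_R|\le c_0/4$ outside the collars $\{|r|\le r_0\}$ for all large $R$. The $L^2$ norm of $\zeta_n$ on the union of these collars is then bounded below. There are at most $2^{12}$ of them, so the norm is bounded below on one of them. Transfer $\zeta_n$ from the corresponding collar $\{|r|\le R_n-1\}$ to $Y$. By elliptic estimates and Rellich's lemma, a subsequence converges in $L^2_{\rm loc}$ to a nonzero $\zeta\in L^2(Y)$ with $T(z)\zeta=0$. This contradicts the choice of $\epsilon$ and proves the claim.

Suppose that $T_R(z)$ is injective, hence invertible, on the whole disc $|z-1|\le\epsilon$. Its inverse is a holomorphic function of $z$ with values in bounded operators on $L^2$. The maximum principle gives $\|T_R(1)^{-1}\|\le1/c$.

Take the form $\beta$ of \ref{no:kernel}, cut it off between $|r|=R-2$ and $|r|=R-1$, and place it in one collar of $N_R$. The resulting form $\beta_R$ satisfies $\|\beta_R\|\to\|\beta\|>0$ and $\|T_R(1)\beta_R\|\to0$. This is incompatible with the previous bound for large $R$.
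\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:resonance}
Fix $R$ and $z$ as in \ref{no:hurwitz}. Put $a=z\alpha_R$ and $d_a=d+a\wedge$, so that $\sup|a|<2$. Let $\zeta_1+\zeta_3$ be a nonzero element of $\ker T_R(z)$. Then
\[
d^*\zeta_1=0,\qquad d_a\zeta_1+d^*\zeta_3=0 .
\]
Applying $d_a$ gives $d_ad^*\zeta_3=0$. Pairing with $\zeta_3$, we find $\|d^*\zeta_3\|^2\le\sup|a|\,\|d^*\zeta_3\|\,\|\zeta_3\|$. So $\zeta_3=0$ by \eqref{eq:gap0}, and $\zeta_1$ is nonzero and $d_a$-closed.

If $\zeta_1=d_af$, then $\langle d_af,df\rangle=0$, and \eqref{eq:gap0} forces $f=0$. Thus $\zeta_1$ is a nonzero class for $d_a$. The cohomology of $d_a$ is that of $\Gamma_R$ with coefficients in $\Sym^2\C^2$ twisted by the character $\exp(\pm\int a)$. The real part of $a$ has a nonzero period on $S$, since $\re z>0$ and $\psi_0\ne1$. The group $\Gamma_R$ lifts to $G$ \cite{culler}, and the volume of $N_R$ tends to infinity with $R$. Changing the sign of $a$ if necessary, we obtain the following.

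\begin{prop*}
There are infinitely many non-isomorphic torsion-free cocompact lattices $\Gamma\subset G$ for which $\Gamma\backslash\HH^3$ carries a closed complex $1$-form $a$ with these properties:
\begin{enumerate}
\item $\sup|a|<2$;
\item the character $\psi(\gamma)=\exp\int_\gamma a$ is not unitary;
\item $H^1(\Gamma,\Sym^2\C^2\otimes\psi)\neq0$.
\end{enumerate}
\end{prop*}
\end{nolabel}

\section{Deformations without a holomorphic metric}\label{sec:shear}

\begin{nolabel}\label{no:path}
Let $\Gamma$ and $a$ be as in \ref{no:resonance}, and let $B$ be a primitive of $a$ on $\HH^3$. For $\tau$ in the disc $|\tau|\sup|a|<2$, which contains $0$ and $1$, put
\[
\chi_\tau(\gamma)=\exp\Bigl(\frac\tau4\int_\gamma a\Bigr),\qquad\rho_\tau=\diag(\chi_\tau,\chi_\tau^{-1}).
\]
We check admissibility by the contraction argument of \cite{gk}. The map
\[
F_\tau(p)=\diag\bigl(e^{\tau B(p)/4},e^{-\tau B(p)/4}\bigr)\,o
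\]
satisfies $F_\tau(\gamma p)=\rho_\tau(\gamma)F_\tau(p)$. Its Lipschitz constant is at most $|\tau|\sup|a|/2<1$. So $g\circ F_\tau$ has a unique fixed point $p(g,\tau)$ for each $g\in G$. The map $(g,\tau)\mapsto(p(g,\tau),\tau)$ is continuous and $\Gamma$-equivariant. It is proper, because $g$ sends $F_\tau(p)$ to $p$.

Therefore every $\rho_\tau$ is admissible, and the $X_{\rho_\tau}$ form a smooth proper holomorphic family. In particular $X_0:=X_{\rho_1}$ is a deformation in the large of $\Gamma\backslash G$.
\end{nolabel}

\begin{nolabel}\label{no:shear}
Write $\chi=\chi_1$, so that $\chi^4=\psi$. Denote the columns of $g\in G$ by $u,v$. The action defining $X_0$ is
\[
\Lambda_\gamma(u,v)=\bigl(\chi(\gamma)^{-1}\gamma u,\ \chi(\gamma)\gamma v\bigr).
\]
Let $n(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Then $g\,n(z)=(u,v+zu)$ and
\begin{equation}\label{eq:commute}
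\Lambda_\gamma\bigl(g\,n(z)\bigr)=\Lambda_\gamma(g)\,n\bigl(\chi(\gamma)^2z\bigr).
\end{equation}

Let $\Gamma$ act on the right on quadratic forms on $\C^2$ by $f\cdot\gamma=\chi(\gamma)^{-4}f\circ\gamma$. The associated left module is $\Sym^2\C^2\otimes\psi$. By \ref{no:resonance} there is a cocycle $f_\gamma$, with $f_{\gamma\delta}=f_\gamma\cdot\delta+f_\delta$, which is not a coboundary. For $t\in\C$ define
\[
\Phi^t_\gamma(g)=\Lambda_\gamma\bigl(g\,n(tf_\gamma(u))\bigr).
\]
By \eqref{eq:commute} and the cocycle identity, this is an action of $\Gamma$ on $G$ by polynomial automorphisms.

\begin{lem*}
For small $t$ the action $\Phi^t$ is free, properly discontinuous and cocompact. The quotients $X_t$ form a smooth proper holomorphic family with central fibre $X_0$.
\end{lem*}

\begin{proof}
The maps $(g,z)\mapsto\bigl(\Lambda_\gamma g,\chi(\gamma)^2(z+f_\gamma(u))\bigr)$ define a bundle of affine lines over $X_0$. A smooth section of it is a function $\sigma$ on $G$ such that
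\[
\sigma\circ\Lambda_\gamma=\chi(\gamma)^2\bigl(\sigma+f_\gamma(u)\bigr).
\]
Put $\Psi_t(g)=g\,n(t\sigma(g))$. Then $\Psi_t\circ\Lambda_\gamma=\Phi^t_\gamma\circ\Psi_t$ by \eqref{eq:commute}.

The operator norm of the real derivative of $z\mapsto\sigma(g\,n(z))$ at $z=0$ is a $\Lambda$-invariant function of $g$, again by \eqref{eq:commute}. Since $X_0$ is compact, it is bounded by some $L$. The map $\Psi_t$ preserves each line $g\,n(\C)$ and acts on it by $z\mapsto z+t\sigma(g\,n(z))$. For $|t|L<1$ this is a diffeomorphism of $\C$. So $(g,t)\mapsto(\Psi_t(g),t)$ is a diffeomorphism which conjugates $\Lambda$ to $\Phi^t$, for $t$ in a small disc.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:functions}
Let $\partial$ be the holomorphic vector field on $G$ generating right multiplication by $n(z)$. By \eqref{eq:commute},
\begin{equation}\label{eq:partial}
\partial(P\circ\Phi_\gamma^t)=\chi(\gamma)^2(\partial P)\circ\Phi^t_\gamma .
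\end{equation}

\begin{lem*}
Let $t$ be small and let $P$ be a holomorphic function on $G$.
\begin{enumerate}
\item If $m\in\{\pm2,\pm4\}$ and $P\circ\Phi^t_\gamma=\chi(\gamma)^mP$ for all $\gamma$, then $P=0$.
\item If $c\in\C$ and $P-\chi(\gamma)^{-2}P\circ\Phi^t_\gamma=c\,f_\gamma(u)$ for all $\gamma$, then $c=0$ and $P=0$.
\end{enumerate}
\end{lem*}

\begin{proof}
a) These functions are the sections of a flat line bundle on $X_t$. By semicontinuity it suffices to treat $t=0$. Expand $P$ in matrix coefficients of the representations $\Sym^k\C^2$, and then in weights for the diagonal torus acting on the right. Each component is an eigenvector for $\Gamma$ in a copy of $\Sym^k\C^2$. Since $\Gamma$ is Zariski dense, only $k=0$ occurs. So $P$ is constant, and it vanishes because $\chi$ is not unitary.

b) By \eqref{eq:partial}, $\partial P$ is $\Phi^t$-invariant, hence constant. If this constant were nonzero, $P$ would have exactly one zero on each line $g\,n(\C)$. This would give a holomorphic function $v(u)$ on $\C^2\setminus0$ with $\det(u,v(u))=1$, which is impossible by Hartogs' theorem. So $P$ depends only on $u$, and it extends holomorphically to $\C^2$. Its quadratic Taylor term $P_2$ satisfies $P_2-P_2\cdot\gamma=cf_\gamma$. The cocycle is not a coboundary, so $c=0$. Now $P=0$ by a).
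\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:main}
Define left-invariant forms $h,\theta,\theta'$ on $G$ by
\[
du=hu+\theta v,\qquad dv=\theta'u-hv.
\]
Fix a small $t\ne0$. For $\gamma\in\Gamma$ abbreviate $\Phi=\Phi_\gamma^t$, $\chi=\chi(\gamma)$, $f=tf_\gamma(u)$ and $\tilde f=tf_\gamma(u,v)$, where $f_\gamma(\cdot,\cdot)$ is the polar form of $f_\gamma$. We have $df=2fh+2\tilde f\theta$, $\partial f=0$ and $\partial\tilde f=f$. From $\theta=\det(u,du)$, $h=\det(du,v)$ and $\theta'=\det(dv,v)$ we compute
\begin{equation}\label{eq:pullback}
\Phi^*\theta=\chi^{-2}\theta,\qquad\Phi^*h=h-f\theta,\qquad
\Phi^*\theta'=\chi^2\bigl(\theta'+4fh+(2\tilde f-f^2)\theta\bigr).
\end{equation}

A holomorphic symmetric $2$-tensor on $X_t$ lifts to an invariant tensor
\[
q=q_1\theta'^2+q_2\theta'h+q_3\theta'\theta+q_4h^2+q_5h\theta+q_6\theta^2
\]
on $G$. We compare coefficients in $\Phi^*q=q$ using \eqref{eq:pullback}.

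The coefficient of $\theta'^2$ gives $\chi^4q_1\circ\Phi=q_1$, so $q_1=0$ by \ref{no:functions} a). The coefficient of $\theta'h$ then gives $\chi^2q_2\circ\Phi=q_2$, so $q_2=0$. It follows that $q_3$ and $q_4$ are invariant, hence constant. The coefficient of $h\theta$ gives
\[
q_5-\chi^{-2}q_5\circ\Phi=(4q_3-2q_4)f .
\]
By \ref{no:functions} b), $q_4=2q_3$ and $q_5=0$. The coefficient of $\theta^2$ now gives
\[
q_6-\chi^{-4}q_6\circ\Phi=q_3(2\tilde f+f^2).
\]
Applying $\partial$ and using \eqref{eq:partial}, we get
\[
\partial q_6-\chi^{-2}(\partial q_6)\circ\Phi=2q_3f.
\]
So $q_3=0$ by \ref{no:functions} b), and then $q_6=0$ by \ref{no:functions} a). Therefore $q=0$. Every Ghys manifold, for any lattice, carries the nonzero tensor $\det(dg)$. Combining this with \ref{no:path} and \ref{no:shear}, we reach our last result.

\begin{thm*}
For infinitely many torsion-free cocompact lattices $\Gamma\subset\SL_2(\C)$ there is a smooth proper holomorphic family $X_t$ over a disc such that:
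\begin{enumerate}
\item $X_0$ is a Ghys manifold and a deformation in the large of $\Gamma\backslash\SL_2(\C)$;
\item for $t\ne0$, $X_t$ has no nonzero holomorphic symmetric $2$-tensor.
\end{enumerate}
In particular, for $t\neq0$ the threefold $X_t$ is a deformation in the large of $\Gamma\backslash\SL_2(\C)$ which is not a Ghys manifold.
\end{thm*}
\end{nolabel}

\begin{rem}
By \eqref{eq:pullback} the form $\theta\wedge h\wedge\theta'$ is invariant, so $X_t$ has trivial canonical bundle. Right multiplication by diagonal matrices rescales $t$, so the $X_t$ with $t\ne0$ are all biholomorphic. Thus a threefold outside the Ghys family can jump to a Ghys manifold, while \ref{no:closed} rules out a jump in the opposite direction.

Our lattices are all commensurable with the dodecahedral reflection group. We do not determine which lattices with $b_1(\Gamma)>0$ behave in this way, and we do not describe the whole deformation class when they do.
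\end{rem}

\begin{thebibliography}{99}

\bibitem{catanese} F.~Catanese, \emph{Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. 183 (2004); arXiv:math/0307067.

\bibitem{rollenske} S.~Rollenske, \emph{Geometry of nilmanifolds with left-invariant complex structure and deformations in the large}, Proc. London Math. Soc. 99 (2009); arXiv:0901.3120.

\bibitem{hst} K.~Hasegawa, L.~Sillari and A.~Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.

\bibitem{ghys} \'E.~Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\C)$}, J. Reine Angew. Math. 468 (1995).

\bibitem{kassel} F.~Kassel, \emph{Proper actions on corank-one reductive homogeneous spaces}, J. Lie Theory 18 (2008).

\bibitem{gk} F.~Gu\'eritaud and F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

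\bibitem{tholozan} N.~Tholozan, \emph{Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques}, Ann. Inst. Fourier 65 (2015).

\bibitem{jamin} T.~Jamin, \emph{On the Teichm\"uller stack of homogeneous space of $\SL_2(\C)$}, arXiv preprint (2021).

\bibitem{aldi-heluani} M.~Aldi and R.~Heluani, \emph{On a complex-symplectic mirror pair}, arXiv preprint (2015).

\bibitem{evens-lu} S.~Evens and J.-H.~Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{tholozan-volume} N.~Tholozan, \emph{The volume of complete anti-de Sitter $3$-manifolds}, J. Lie Theory 28 (2018).

\bibitem{bloom-herrera} T.~Bloom and M.~Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. 7 (1969).

\bibitem{raghunathan} M.~S.~Raghunathan, \emph{Vanishing theorems for cohomology groups associated to discrete subgroups of semisimple Lie groups}, Osaka J. Math. 3 (1966).

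\bibitem{mm} Y.~Matsushima and S.~Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. 78 (1963).

\bibitem{hk} C.~Hodgson and S.~Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998).

\bibitem{lin-pinchover} V.~Ya.~Lin and Y.~Pinchover, \emph{Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. 112 (1994).

\bibitem{sullivan} D.~Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).

\bibitem{scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

\bibitem{alr} I.~Agol, D.~D.~Long and A.~W.~Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. 153 (2001).

\bibitem{culler} M.~Culler, \emph{Lifting representations to covering groups}, Adv. Math. 59 (1986).

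\end{thebibliography}
\end{document}
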